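# OPTIMAL TAPER RANGES AND JOINT MAXIMUM LIKELIHOOD ESTIMATION FOR MATÉRN FIELDS ON A FIXED DOMAIN

Claude

*Autonomous unpublished manuscript*

Covariance tapering makes a Gaussian likelihood cheaper to evaluate, and the saving grows as the taper range shrinks. For a Matérn field observed in a bounded region, we determine how fast the range may shrink before the tapered maximum likelihood estimator (MLE) loses efficiency. For known smoothness and a bounded scale parameter, we give a condition that is sufficient for every design and necessary for evenly spread designs. We then let the variance, scale and smoothness all be estimated, with no bounds on the first two. In dimensions one to three, the exact MLE of the microergodic parameter and the smoothness is asymptotically normal and efficient for every polynomially separated design. The tapered MLE with range $n^{-b}$ is equivalent to it when $b$ is below an explicit threshold, and this threshold cannot be raised.

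**1. Introduction.** Likelihood inference for a Gaussian random field requires factorizing an $n\times n$ covariance matrix at every trial value of the parameters. This is prohibitive for large spatial data sets, and covariance tapering replaces the matrix by a sparse one [Furrer, Genton and Nychka (2006), Kaufman, Schervish and Nychka (2008)]. A narrower taper gives a sparser matrix but a poorer approximation, so one would like to know exactly how narrow it may be.

Let $X(t)$, $t\in\mathbb R^d$, be a mean zero stationary Gaussian field with the Matérn spectral density $mf_{\theta,\nu}$, where

$$f_{\theta,\nu}(\lambda)=c_\nu(\theta^2+|\lambda|^2)^{-s},\qquad s=\nu+d/2,\qquad c_\nu=\frac{\Gamma(s)}{\pi^{d/2}\Gamma(\nu)}.\tag{1.1}$$

Its variance is $\sigma^2=m\theta^{-2\nu}$. For $d\le3$, the microergodic parameter $m=\sigma^2\theta^{2\nu}$ can be estimated consistently from a bounded region, whereas $\sigma^2$ and $\theta$ cannot [Zhang (2004)]. We observe $\mathbf X=(X(t_1),\dots,X(t_n))'$ at distinct sites of a bounded set $D$, and the sites may change with $n$. If $\Sigma$ is the covariance matrix under $\eta=(m,\theta,\nu)$, the log-likelihood is

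$$l_n(\eta)=-\tfrac n2\log2\pi-\tfrac12\log\det\Sigma-\tfrac12\mathbf X'\Sigma^{-1}\mathbf X.\tag{1.2}$$

Let $K_{\rm tap}$ be a compactly supported isotropic correlation function, and let $\gamma=\gamma_n\in(0,1]$. The tapered log-likelihood $l_{n,\rm tap}$ replaces $\Sigma$ by the Hadamard product $\Sigma\circ\mathbf T$, where $\mathbf T_{jk}=K_{\rm tap}((t_j-t_k)/\gamma)$. A subscript 0 marks true values.

Extending the work of Ying (1991) on the exponential model, Du, Zhang and Mandrekar (2009) proved that the exact and tapered MLEs satisfy

$$\sqrt n(\hat m-m_0)\xrightarrow{d}N(0,2m_0^2)\tag{1.3}$$

when $d=1$, $\nu$ is known, and $\theta$ and $\gamma$ are fixed. They asked about estimated $\theta$, higher dimensions and shrinking $\gamma$. Wang and Loh (2011) gave sufficient conditions for (1.3) with $d\le3$ and a shrinking taper. Kaufman and Shaby (2013) allowed $\theta$ to be estimated over a compact interval, and Li (2022) developed a Bayesian counterpart. We know of no earlier necessary condition on the taper range.

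Less is known when $\nu$ is estimated. Stein (1999b), Section 6.7, conjectured the limit of the joint MLE from a periodic model, and Petit (2025) treated that model on the circle. Korte-Stapff, Karvonen and Moulines (2025) proved consistency for quasi-uniform designs on closed manifolds. The closest result is that of Simas and Wallin (2026), who proved joint asymptotic normality on a regular grid with $\theta$ held fixed. Estimators not based on the likelihood are studied by Loh, Sun and Wen (2021) and Castruccio (2026). The latter also describes concurrent work on the MLE with measurement error, which is a different model.

This paper has two objectives. The first is to find the optimal taper range. The second is to obtain the distribution of the exact and tapered MLEs when all three parameters are estimated, without a grid and without bounds on $\theta$. We describe a design only through its packing numbers, and we use neither Toeplitz structure nor equivalence of measures.

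Section 2 treats known smoothness and bounded scale, and Section 3 treats the general model. Section 4 states what remains open. The proofs are in Appendices A and B.

**2. Known smoothness and bounded scale.** In this section $\nu=\nu_0$ is known. Let $\hat m(\theta)$ maximize $l_{n,\rm tap}$ for given $\theta$, and let $\hat m=\hat m(\hat\theta)$, where $\hat\theta$ is any statistic with values in a fixed interval $[\theta_1,\theta_2]\subset(0,\infty)$. This covers both a fixed $\theta$ and joint maximization over the interval. Write $g$ for the spectral density of $K_{\rm tap}$ and $N=n^{1/d}$. We use the following assumptions.

(A1) $g(0)>0$ and $g(\lambda)\le C(1+|\lambda|)^{-p}$, where $p=2\nu_0+d+2\varepsilon$ and $\varepsilon>0$.

(A2) In addition to (A1), $g(\lambda)\ge c(1+|\lambda|)^{-p}$.

(A3) At least $cn$ of the sites have mutual distances at least $c/N$.

Here and below, $c$ and $C$ are positive constants that may change from line to line. They never depend on $n$, $\gamma$ or the parameter at which a likelihood is evaluated, and they depend on the design only through the constants in the assumptions. We write $x\lesssim y$ for $x\le Cy$, and $x\asymp y$ if also $y\lesssim x$.

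The condition $g(0)>0$ holds for every nonnegative taper. The Wendland taper of order $k\ge1$ satisfies (A2) with $p=d+2k+1$ [Wendland (2005), Chapter 10]. Grids and perturbed grids satisfy (A3).

Let $Q_0=\mathbf X'\Sigma_0^{-1}\mathbf X$, which has a $\chi^2_n$ distribution, and put

$$B_n=\gamma^{-d}+\int_{|\lambda|\le N}\min\{1,\ (\gamma|\lambda|)^{-2}+\gamma^{-2\nu_0}(\gamma|\lambda|)^{-2\varepsilon}\}\,d\lambda.\tag{2.1}$$

THEOREM 1. *Under* (A1), *for every dimension and every design,*

$$E\sup_{\theta_1\le\theta\le\theta_2}|n\hat m(\theta)/m_0-Q_0|\lesssim B_n.$$

*In particular,* (1.3) *holds if $B_n=o(\sqrt n)$.*

The next theorem is the converse.

THEOREM 2. *Assume* (A2), (A3) *and $n\gamma^d\to\infty$. Suppose that $d\le3$ or $\theta_2\le\theta_0$. Then* (1.3) *holds only if $B_n=o(\sqrt n)$.*

To make the condition explicit, define

$$\kappa(\alpha)=\frac1d-\frac1{2\min(\alpha,d)},\qquad b^*=\min\Big\{\kappa(2),\frac{\kappa(2\varepsilon)}z\Big\}.\tag{2.2}$$

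For $x\ge0$, the integral of $\min\{1,(n^x/|\lambda|)^\alpha\}$ over $|\lambda|\le N$ is $o(\sqrt n)$ exactly when $x<\kappa(\alpha)$. Hence, for $\gamma=n^{-b}$, we have $B_n=o(\sqrt n)$ if and only if $b<b^*$ with $z=1+\nu_0/\varepsilon$.

For a fixed taper the condition reads $d\le3$ and $\varepsilon>d/4$. On the line, it replaces the condition $\varepsilon>\max\{1/2,1-\nu_0\}$ of Du, Zhang and Mandrekar (2009) by the sharp condition $\varepsilon>1/4$. For $d\ge4$, Theorem 2 shows that (1.3) fails even for a fixed taper and $\hat\theta=\theta_0$.

**3. General Matérn model.** We now maximize over $m>0$, $\theta\in\Theta$ and $\nu\in[\nu_1,\nu_2]\subset(0,\infty)$. The set $\Theta$ is either $(0,\infty)$ or a compact subinterval, which need not contain $\theta_0$. When $\nu_1<\nu_0<\nu_2$, put $\xi=(\log m,\nu)'$. We also allow known smoothness, $\nu_1=\nu_0=\nu_2$, and then $\xi=\log m$. The threshold $b^*$ is given by (2.2) with

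$$z=1+\frac{\nu_0}{\varepsilon}\quad\text{if $\Theta$ is compact},\qquad z=1+\frac{\nu_0}{\varepsilon+d/2}\quad\text{if }\Theta=(0,\infty).\tag{3.1}$$

The assumptions on the design and the taper are as follows.

(A4) The sites have mutual distances at least $n^{-A}$, for some constant $A$.

(A5) The taper satisfies (A2) with $\varepsilon>d/4$ and $p>2\nu_2+d$, and $\gamma=n^{-b}$ with $b\ge0$.

Assumption (A4) permits clusters and sites along curves, and it does not require the sites to become dense anywhere. It holds almost surely, for large $n$, when the sites are sampled independently from a bounded density.

Let $\mathbf U_n$ and $\mathcal I_n$ be the score and Fisher information at $\xi_0$ in the untapered model with $\theta_0$ *known*. If $\nu$ is known, $\mathcal I_n=n/2$. Otherwise,

$$\mathcal I_n=\frac n2\begin{pmatrix}1&\bar h_n\\ \bar h_n&\bar h_n^2+\tau_n^2\end{pmatrix},$$

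where $\bar h_n$ and $\tau_n^2$ are the mean and variance of the eigenvalues of $\Sigma^{-1}\partial\Sigma/\partial\nu$ at $\eta_0$. Our first result does not involve tapering. It shows that no design satisfying (A4) confounds $m$ with $\nu$.

THEOREM 3. *Under* (A4), *for every $d$ and all large $n$, we have $|\bar h_n|\asymp\log n$ and $1\lesssim\tau_n\lesssim\log n$.*

Next we compare the likelihood at the estimated scale with the exact likelihood at the true scale. Let $\Xi_n=\{\xi:|\log(m/m_0)|\le C,\ |\nu-\nu_0|\le C/\log n\}$, with $C$ sufficiently large.

THEOREM 4. *Assume $d\le3$,* (A4), (A5) *and $b<b^*$. There is $\delta>0$ such that, with probability tending to one, $l_{n,\rm tap}$ attains its maximum, every maximizer $(\hat\xi,\hat\theta)$ has $\hat\xi\in\Xi_n$, and, uniformly in $\xi\in\Xi_n$,*

$$l_{n,\rm tap}(\xi,\hat\theta)=l_n(\xi,\theta_0)+O(n^{1/2-\delta}),\tag{3.2}$$

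$$\nabla_\xi l_{n,\rm tap}(\xi,\hat\theta)=\nabla_\xi l_n(\xi,\theta_0)+O(n^{1/2-\delta}).\tag{3.3}$$

*The same holds with $l_n$ in place of $l_{n,\rm tap}$, assuming only $d\le3$ and* (A4).

The main result follows from this comparison.

THEOREM 5. *Assume $d\le3$ and* (A4).

(i) *For some $\delta>0$, the exact MLE satisfies*

$$\hat\xi-\xi_0=\mathcal I_n^{-1}\mathbf U_n+O_P(n^{-1/2-\delta}),\qquad \mathcal I_n^{1/2}(\hat\xi-\xi_0)\xrightarrow{d}N(0,\mathbf I).\tag{3.4}$$

(ii) *If* (A5) *holds and $b<b^*$, the tapered MLE also satisfies* (3.4).

For known $\nu$ and $\Theta=(0,\infty)$, this gives (1.3) for the unrestricted joint MLEs, as conjectured by Du, Zhang and Mandrekar (2009). For unknown $\nu$, the asymptotic variance of $\hat\nu$ is $2/(n\tau_n^2)=O(1/n)$, and that of $\log\hat m$ is $2(1+\bar h_n^2/\tau_n^2)/n$. These are the information bounds of the model in which $\theta_0$ is known.

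The threshold cannot be raised, even on a grid. Note that $1/(dz)\ge2b^*$.

THEOREM 6. *Assume $d\le3$,* (A4) *and* (A5), *with $b^*<b<1/(dz)$. Suppose that $D=[0,1]^d$ and that every point of $D$ is within $C/N$ of a site. Then, for some $\delta>0$, the tapered MLE satisfies $P(|\hat\xi-\xi_0|\ge n^{-1/2+\delta})\to1$.*

By (3.1), removing the bounds on $\theta$ can permit a narrower taper. For example, take the exponential model in the plane and the Wendland taper of order 1. Then $b^*=1/6$ for bounded $\theta$, and $b^*=1/5$ for unrestricted $\theta$. As $\varepsilon\to\infty$, both thresholds tend to $1/2$, $1/4$ and $1/12$ for $d=1,2,3$, respectively.

**4. Discussion.** In the setting of Theorem 2, the condition on the taper range is necessary and sufficient. In Section 3 the threshold is optimal, but Theorem 6 does not cover the endpoint $b=b^*$ or the very narrow tapers with $b\ge1/(dz)$. We have also kept $\nu$ in a compact interval.

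For $d\ge4$, the scale $\theta$ is itself microergodic [Anderes (2010), Pillai (2026)]. Theorem 2 shows that tapering with $\theta$ fixed at its true value is then inefficient. An estimated $\theta$ might absorb the leading effect of the taper, and we have not settled that case.

## APPENDIX A: PROOFS FOR SECTION 2

In both appendices we rescale the data so that $m_0=1$. Write $f=f_{\theta,\nu}$, $F_0=f_{\theta_0,\nu_0}$ and $g_\gamma(\lambda)=\gamma^dg(\gamma\lambda)$. The tapered spectral density is $F=mf*g_\gamma$. These functions are radial, and $F(u)$ denotes the value at $|\lambda|=u$. Define

$$a=\max(\theta,1/\gamma),\qquad\Lambda^{p-2s}=\theta^{-2\nu}\gamma^{d-p},\qquad\omega(\lambda)=(a/|\lambda|)^2+(\Lambda/|\lambda|)^{p-2s}.$$

The first lemma is a uniform, two-sided version of Lemma 4 of Du, Zhang and Mandrekar (2009), and it uses a similar decomposition.

LEMMA 1. *Let $m=1$ and assume* (A1). *The following hold uniformly in $\theta>0$, $\gamma\le1$ and $\nu$ in a compact subset of $(0,(p-d)/2)$.*

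(i) *$(a+|\lambda|)^{-2s}\lesssim F(\lambda)\lesssim\theta^{-2\nu}a^{-d}$, and $F(\lambda)\asymp\theta^{-2\nu}a^{-d}$ for $|\lambda|\le ca$.*

(ii) *$|F/f-1|\lesssim\omega$ for $|\lambda|\ge a$.*

(iii) *Under* (A2),

$$F(\lambda)\asymp\begin{cases}\theta^{-2\nu}a^{-d},&|\lambda|\le a,\\ |\lambda|^{-2s}+\Lambda^{p-2s}|\lambda|^{-p},&|\lambda|\ge a.\end{cases}\tag{A.1}$$

*If also $\theta\lesssim1/\gamma$, then $F/f-1\gtrsim\omega$ for $|\lambda|\ge Ca$.*

PROOF. The lower bound in (i) holds because $g_\gamma$ has mass at least $1/2$ on $|x|\le C/\gamma$. The upper bound follows from $F\le\min(\|f\|_\infty,\|f\|_1\|g_\gamma\|_\infty)$. If $\theta\ge c/\gamma$, the two bounds have the same order on $|\lambda|\le a$. Otherwise, use the positivity of $g$ near 0 in

$$F(\lambda)\ge\int_{|y|\le\theta}f(y)g_\gamma(\lambda-y)\,dy,\qquad\int_{|y|\le\theta}f\asymp\theta^{-2\nu}.\tag{A.2}$$

For $|\lambda|\ge a$, write $F-f=T_1+T_2-T_3$, where

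$$T_1=\int_{|x|\le|\lambda|/2}\{f(\lambda-x)-f(\lambda)\}g_\gamma(x)\,dx,$$

$$T_2=\int_{|x|>|\lambda|/2}f(\lambda-x)g_\gamma(x)\,dx,\qquad T_3=f(\lambda)\int_{|x|>|\lambda|/2}g_\gamma(x)\,dx.$$

By (A1), $T_2/f\lesssim(\Lambda/|\lambda|)^{p-2s}$ and

$$T_3/f\lesssim(\gamma|\lambda|)^{d-p}=(\theta/|\lambda|)^{2\nu}(\Lambda/|\lambda|)^{p-2s}.$$

Since $g$ is even, Taylor's theorem gives

$$|T_1|/f\lesssim|\lambda|^{-2}\Big(a^2+\gamma^{d-p}\int_a^{|\lambda|}r^{d+1-p}\,dr\Big).$$

If $p>d+2$, this is $\lesssim(a/|\lambda|)^2$. If $p\le d+2$, multiply the integrand by $(r/\theta)^{2\nu}\ge1$ to obtain the bound $C\omega$. This proves (ii).

Under (A2), the first integral in (A.2) is $\gtrsim\Lambda^{p-2s}(a+|\lambda|)^{-p}$. Together with (i) and (ii), this gives (A.1). For $|\lambda|\ge Ca$, that integral is part of $T_2$, so $(T_2-T_3)/f\gtrsim(\Lambda/|\lambda|)^{p-2s}$. Finally, the Laplacian of $f$ is

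$$2sc_\nu(\theta^2+|\lambda|^2)^{-s-2}\{(2\nu+2)|\lambda|^2-d\theta^2\}.$$

Thus the mean of $f$ on a sphere of radius $r\le|\lambda|/2$ about $\lambda$ exceeds $f(\lambda)$ by at least $cr^2|\lambda|^{-2}f(\lambda)$. As $g$ is radial, $T_1/f\gtrsim(\gamma|\lambda|)^{-2}$. □

Call $F$ *regular* if it is a tapered density under (A2) or an untapered Matérn density. Up to the factor $m$, the latter satisfies (A.1) with $a=\theta$ and $\Lambda=0$. For regular $F$ and $u\le u'$,

$$(u/u')^p\lesssim F(u')/F(u)\lesssim1,\qquad\text{and}\qquad F(u')/F(u)\lesssim(u/u')^{2s}\ \text{ if }u\ge a.\tag{A.3}$$

Let $S_u$ be a largest set of sites with mutual distances at least $1/u$. Put $M(u)=|S_u|$ and $M(0)=1$. Balls of radius $1/u$ about $S_u$ cover the design, so

$$M(u)\lesssim(1+u)^d,\qquad M(Lu)\lesssim L^dM(u)\quad(L\ge1).\tag{A.4}$$

Under (A3), it follows that $M(u)\asymp u^d$ for $1\le u\le N$.

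Put $\mathbf e_\lambda=(e^{i\lambda't_j})_{j\le n}$ and $\mathbf V(F)=\int\mathbf e_\lambda\mathbf e_\lambda^*F(\lambda)\,d\lambda$. For a nonzero vector $v$, let $\hat v(\lambda)=v^*\mathbf e_\lambda$, and define the probability density $\pi_v=|\hat v|^2F/v^*\mathbf V(F)v$. Set

$$\rho_F(\lambda)=F(\lambda)\mathbf e_\lambda^*\mathbf V(F)^{-1}\mathbf e_\lambda,\qquad\mathbf H(h)=\mathbf V(F)^{-1/2}\mathbf V(hF)\mathbf V(F)^{-1/2}.$$

For every $\mathbf V(F)$-orthonormal basis $(v_j)$ we have $\rho_F=\sum_j\pi_{v_j}$. In particular, $\int\rho_F=n$ and $\operatorname{tr}\mathbf H(h)=\int h\rho_F$. For a suitable basis, the eigenvalues of $\mathbf H(h)$ are $\mu_j=\int h\pi_{v_j}$. Jensen's inequality then gives, for convex $\Phi$,

$$\sum_j\Phi(\mu_j)\le\int\Phi(h)\rho_F.\tag{A.5}$$

Pointwise bounds like the case $u=1$ of the next lemma are familiar in fixed-domain theory [see, e.g., Stein (1999a)].

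LEMMA 2. *If $F(\lambda)\lesssim(1+|x|/u)^pF(\lambda+x)$ for all $x$, then $\rho_F(\lambda)\lesssim M(u)u^{-d}$. In particular:*

(i) *$\rho_F\lesssim1$ if $\theta\gtrsim1$, with any taper or none;*

(ii) *$\rho_F(\lambda)\lesssim M(u)u^{-d}$ with $u=\max(a,|\lambda|)$, if $F$ is regular.*

PROOF. Let $\chi(t)=\int e^{ix't}\tilde\chi(x)\,dx$ be smooth, compactly supported and equal to 1 at the sites. Then $\hat v(\lambda)=\int\hat v(\lambda+x)\tilde\chi(x)\,dx$. By the Cauchy–Schwarz inequality,

$$\mathbf e_\lambda^*\mathbf V(F)^{-1}\mathbf e_\lambda=\max_v\frac{|\hat v(\lambda)|^2}{v^*\mathbf V(F)v}\le\int\frac{|\tilde\chi(x)|^2}{F(\lambda+x)}\,dx.\tag{A.6}$$

Take for $\chi$ the indicator of the $2/u$-neighborhood of the design, convolved with a mollifier of radius $1/u$. This neighborhood has volume $\lesssim M(u)u^{-d}$. Plancherel's theorem gives $\int|\tilde\chi|^2(1+|x|/u)^p\lesssim M(u)u^{-d}$, which proves the first assertion.

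For (i), $f$ satisfies the hypothesis with $u=1$ at every $\lambda$, and convolution with $g_\gamma$ preserves this property. Part (ii) follows from (A.1) and (A.3). □

The next lemma provides vectors whose frequencies lie in a prescribed band. Part (i) uses local vanishing moments, as in the multiscale analysis of kernel matrices [Schäfer, Sullivan and Owhadi (2021)]. Part (ii) is a standard type of estimate for separated sites [Wendland (2005), Chapter 12]. Let $\mathcal G_u\subset\mathbb R^n$ consist of the vectors supported on $S_u$.

LEMMA 3. *Let $F$ be regular.*

(i) *For each $w>0$, there is a subspace $\mathcal E_w\subset\mathbb R^n$ of codimension $\lesssim M(w)$ on which $\int(w/|\lambda|)^p\pi_v\lesssim1$.*

(ii) *Let $u\gtrsim a$, and let $v$ be supported on sites with mutual distances at least $1/u$. Then*

$$v'\mathbf V(F)v\gtrsim u^dF(u)|v|^2,\qquad\int_{|\lambda|\ge Lu}\pi_v\lesssim L^{-2\nu}\quad(L\ge1).$$

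*If $u=a$, then $v'\mathbf V(F)v\asymp\sigma^2|v|^2$.*

(iii) *Under* (A3), *$\int_{u/C\le|\lambda|\le Cu}\rho_F\gtrsim u^d$ for $C\max(a,1)\le u\le N$.*

PROOF. (i) Fix an integer $k\ge p$. Take a smooth lattice partition of unity $(\chi_l)$ at scale $1/w$, and retain the $O(M(w))$ functions whose supports meet the design. Let $\mathcal E_w$ consist of those $v$ for which $\sum_jv_j\chi_l(t_j)P(t_j)=0$ for all $l$ and all polynomials $P$ of degree less than $k$.

Let $\varphi$ be a Schwartz function. On a cube of side $C/w$ containing the support of $\chi_l$, Poincaré's inequality provides a polynomial $P_l$ of degree less than $k$ with

$$\|\nabla^j(\varphi-P_l)\|_2\lesssim w^{j-k}\|\nabla^k\varphi\|_2,\qquad0\le j\le k.$$

The cubes have bounded overlap. Therefore $\varphi_1=\sum_l\chi_l(\varphi-P_l)$ satisfies

$$\int(1+|\lambda|/w)^{2k}|\tilde\varphi_1|^2\lesssim\int(|\lambda|/w)^{2k}|\tilde\varphi|^2.$$

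For $v\in\mathcal E_w$ we have $\sum v_j\varphi(t_j)=\sum v_j\varphi_1(t_j)$, that is, $\int\hat v\tilde\varphi=\int\hat v\tilde\varphi_1$. Also $1/F(\lambda)\lesssim(1+|\lambda|/w)^p/F(w)$. Hence

$$\Big|\int\hat v\tilde\varphi\Big|^2\lesssim\frac{v'\mathbf V(F)v}{F(w)}\int(|\lambda|/w)^{2k}|\tilde\varphi|^2.$$

By duality, $F(w)\int|\hat v|^2(w/|\lambda|)^{2k}\lesssim v'\mathbf V(F)v$. Since $F(\lambda)\lesssim F(w)(w/|\lambda|)^p$ for $|\lambda|\le w$, (i) follows.

(ii) Let $\varphi$ be a smooth probability density supported in $|t|<1/2$. For $r\ge u$, the functions $\varphi(r(\cdot-t_j))$ with $v_j\ne0$ have disjoint supports. Thus $\int|\hat v(\lambda)|^2|\tilde\varphi(\lambda/r)|^2d\lambda=cr^d|v|^2$. Taking $r=u$ gives the lower bound, because $F(\lambda)\gtrsim F(u)|\tilde\varphi(\lambda/u)|^2$. The identity also gives $\int_{|\lambda|\le r}|\hat v|^2\lesssim r^d|v|^2$. The other assertions follow by summing over dyadic shells, using (A.1), (A.3) and $a^dF(a)\asymp\sigma^2$.

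(iii) For a small constant $c$, the space $\mathcal E_{cu}\cap\mathcal G_u$ has dimension $\gtrsim u^d$. By (i) and (ii), each corresponding $\pi_v$ has mass at least $1/2$ on $u/C\le|\lambda|\le Cu$. Sum over a $\mathbf V(F)$-orthonormal basis of this space. □

PROOF OF THEOREM 1. Take $m=1$ in $F$, and let $Q(\theta)=n\hat m(\theta)=\mathbf X'\mathbf V(F)^{-1}\mathbf X$. As observed by Kaufman and Shaby (2013), $Q$ is nondecreasing, because $F$ decreases with $\theta$. It therefore suffices to consider the two endpoints. For fixed $\theta$,

$$Q(\theta)-Q_0=\sum_j(\mu_j-1)Z_j^2,\tag{A.7}$$

where the $Z_j$ are independent standard normal variables and the $\mu_j$ are the eigenvalues of $\mathbf H(F_0/F)$. By (A.5), $E|Q(\theta)-Q_0|\le\int|F_0/F-1|\rho_F$.

Lemma 1 gives $F_0/F\lesssim\gamma^{-d}F_0$ on $|\lambda|\le c/\gamma$. Since $\rho_F\lesssim1$, this region contributes $O(\gamma^{-d})$. Elsewhere, $|F_0/F-1|\lesssim\omega_1:=\min(1,\omega)$. The function $\omega_1$ is radially nonincreasing and $\int\rho_F=n$, so

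$$\int\omega_1\rho_F\lesssim\int_{|\lambda|\le N}\omega_1+n\omega_1(N)\lesssim B_n.$$

The central limit theorem for $Q_0$ gives the last assertion. □

PROOF OF THEOREM 2. Suppose $B_n\gtrsim\sqrt n$ along a subsequence, on which we may assume that $\gamma$ converges. Then $\gamma^{-d}=o(B_n)$. This is immediate if the limit of $\gamma$ is positive. Otherwise it follows from $B_n\gtrsim\min(n,\Lambda^d)$ and $\gamma\Lambda\to\infty$.

Take $\theta=\theta_2$. At least one of the conditions $\theta_2\le\theta_0$, $\gamma\to0$ and $\varepsilon<1$ holds, since for $d\le3$ a positive limit of $\gamma$ forces $\varepsilon\le d/4$. In the first case $f\ge F_0$. In the other two, $f/F_0-1=O(|\lambda|^{-2})$ is at most a small multiple of $\omega_1$ in absolute value on $|\lambda|\ge C/\gamma$. Lemma 1 therefore gives

$$1-F_0/F\asymp\omega_1\qquad(|\lambda|\ge C/\gamma).\tag{A.8}$$

By (A.5), $\sum(\mu_j-1)_+\lesssim\gamma^{-d}$. Summing Lemma 3(iii) over dyadic $u$ gives

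$$\sum_j(1-\mu_j)=\int(1-F_0/F)\rho_F\ge cB_n-C\gamma^{-d}.$$

The positive terms in (A.7) thus total $o_P(B_n)$. The negative terms have total mean at most $-cB_n$ and, since $\mu_j>0$, variance $O(B_n)$. Consequently,

$$P\{Q(\hat\theta)\le Q(\theta_2)\le Q_0-cB_n\}\to1.\tag{A.9}$$

This is incompatible with (1.3), because $(Q_0-n)/\sqrt n$ converges to $N(0,2)$. □

## APPENDIX B: PROOFS FOR SECTION 3

We assume (A4) and treat both likelihoods together. Thus $F$ is the fitted spectral density and $\Sigma=\mathbf V(F)$. For the exact likelihood, take $a=\theta$, $\Lambda=0$ and any large $p$, and read $\gamma=1$ in the bounds. Put $J=\gamma^{-dz}$. We write $x\preccurlyeq y$ for $x\lesssim y(\log n)^C$, and "w.h.p." for "with probability tending to one."

The MLE minimizes

$$\Delta(\eta)=\log\det(\Sigma_0^{-1}\Sigma)+\mathbf X'(\Sigma^{-1}-\Sigma_0^{-1})\mathbf X=\sum_j\{(\mu_j-1)Z_j^2-\log\mu_j\},\tag{B.1}$$

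where the $\mu_j$ are the eigenvalues of $\Sigma^{-1}\Sigma_0$. A subscript $S$ means that only the sites in $S$ are used. For a symmetric matrix $\mathbf B$, the moment generating function of $\mathbf Z'\mathbf B\mathbf Z$ gives the standard bound

$$P\{|\mathbf Z'\mathbf B\mathbf Z-\operatorname{tr}\mathbf B|>x(\operatorname{tr}\mathbf B^2)^{1/2}\}\le Ce^{-cx}.\tag{B.2}$$

With $x$ a large multiple of $\log n$, this controls polynomially many quadratic forms at once. The next lemma lets us pass from a grid of parameter values to all values.

LEMMA 4. *Let $\theta\le2n^A$ and $\ell=\log n+|\log\theta|$. Every partial derivative $\partial$ of order $j\ge1$ in $(\log m,\log\theta,\nu)$ satisfies*

$$-C_j\ell^j\Sigma\le\partial\Sigma\le C_j\ell^j\Sigma,\qquad|\partial\Delta|\le C_j\ell^j(n+\mathbf X'\Sigma^{-1}\mathbf X).$$

*Moreover, $\mathbf V(f)\ge n^{-C}\mathbf I$.*

PROOF. We have $|\partial(mf)|\lesssim\{1+|\log(\theta^2+|\lambda|^2)|\}^jmf$. Lemma 3(ii), with $u=2n^A$, applies to every $v$ and gives the matrix bounds in the untapered case. Hadamard multiplication by $\mathbf T$ preserves the order of symmetric matrices, which gives the tapered case. Differentiating (B.1) gives the bound on $\partial\Delta$. □

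The following lemma locates the estimator. Its second step is the usual square-root likelihood ratio argument [see, e.g., Wong and Shen (1995)].

LEMMA 5. *Let $d\le3$. In the tapered case, assume* (A5) *and $b<1/(dz)$. Then, w.h.p., $\Delta$ attains its minimum, the minimum is at most $J\log^2n$, and every minimizer lies in $\Xi_n\times\Theta_n$. Here $\Theta_n$ is a nonrandom set such that, on $\Xi_n\times\Theta_n$,*

$$\theta\le n^A,\quad|\log\theta|\preccurlyeq1,\quad M(a)\preccurlyeq\gamma^{-d},\quad\theta^{2\nu}M(a)\preccurlyeq J,\quad M(\Lambda)\preccurlyeq J.\tag{B.3}$$

PROOF. By hypothesis, $J\le n^{1-c}$. Call $\eta$ a *candidate* if $\mathbf X'\Sigma^{-1}\mathbf X=n$ and $\Delta(\eta)\le J\log^2n$. The first condition says that $m$ is optimal for the given $(\theta,\nu)$.

*Step 1: candidates exist.* Let $\theta_*=\gamma^{-d/(2\varepsilon+d)}$ if $\Theta=(0,\infty)$, and otherwise fix any $\theta_*\in\Theta$. Consider $\eta_*=(1,\theta_*,\nu_0)$. By (A.5) and Lemma 2(i),

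$$E\Delta(\eta_*)\lesssim\int\Phi(F_0/F)\,d\lambda,\qquad\Phi(y)=y-1-\log y.$$

For the exact likelihood, the integrand is $O((1+|\lambda|)^{-4})$ and the integral is finite.

In the tapered case, $a\lesssim\Lambda\asymp\gamma^{-z}$ and $\theta_*^{2\nu_0}\gamma^{-d}\lesssim J$. On $|\lambda|\le C\Lambda$, we have $\Phi(F_0/F)\le F_0/F+C\log n$, whose integral is $O(J\log n)$ by (A.1). On the complement, $\Phi(F_0/F)\lesssim\omega^2$, whose integral is $O(J)$ because $d<\min(4,4\varepsilon)$.

Since $Ee^{-\Delta/2}=1$, the negative part of $\Delta$ has bounded mean. Markov's inequality now gives $\Delta(\eta_*)\le J\log^2n$ w.h.p. Optimizing over $m$ produces a candidate.

*Step 2: uniform likelihood bounds.* We first construct a nonrandom grid of at most $n^C$ parameter values with the following property. W.h.p., each candidate with $\theta\le2n^A$ has its covariance matrix between $1-n^{-2}$ and $1+n^{-2}$ times that of a grid point. We may assume $n^{-1}\le|\mathbf X|^2\le n^2$ and $Q_0\le2n$.

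In the tapered case, $g_\gamma\ge n^{-C}(1+|\lambda|^2)^{-p/2}$, so $\mathbf T\ge n^{-C}\mathbf I$ by Lemma 3(ii). Hence $n^{-C}\mathbf I\le\Sigma/\sigma^2\le n\mathbf I$, and every candidate has $|\log\sigma^2|\lesssim\log n$. If $\theta<e^{-n^2}$, replacing $\theta$ by $e^{-n^2}$ at fixed $\sigma^2$ changes the entries of $\Sigma/\sigma^2$ by only $O(e^{-n})$.

In the exact case, Lemma 4 gives $m\le n^C$ for candidates. Fix a unit vector $v$ with $\sum v_jP(t_j)=0$ for all polynomials $P$ of degree at most $p$. Then $|\hat v(\lambda)|\lesssim\sqrt n\min(1,|\lambda|^p)$, so $v'\mathbf V(f)v\lesssim n$. Thus, w.h.p., every candidate has $m\gtrsim(v'\mathbf X)^2/n^2\ge n^{-C}$. Also

$$\log\det\mathbf V(f)\ge2\nu\log(1/\theta)-Cn\log n,$$

so $\Delta\le n$ forces $\theta\ge e^{-n^2}$.

In both cases, then, we need only consider $(\log m,\log\theta,\nu)$ in a box of side $O(n^2)$. By Lemma 4, a grid of mesh $n^{-5}$ suffices. Passing from a candidate to its grid point changes $\Delta_S$ by at most 1, for every $S$.

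At a grid point, let $r$ be the number of $\mu_j$ outside $[1/2,2]$. Then

$$Ee^{-\Delta/4}=\prod_j\Big(\frac{2\sqrt{\mu_j}}{1+\mu_j}\Big)^{1/2}\le e^{-cr},\qquad Ee^{-(\Delta-\Delta_S)/2}=1.$$

The second identity is the mean of a conditional likelihood ratio. We use it for the sets $S_{2^j}$, $j\in\mathbb Z$, chosen so that only $O(\log n)$ of them are distinct. By Markov's inequality and a union bound, the following hold w.h.p. for all candidates with $\theta\le2n^A$:

(a) at most $CJ\log^2n$ eigenvalues of $\Sigma_0^{-1}\Sigma$ lie outside $[1/3,3]$;

(b) $\Delta_S\le CJ\log^2n$ for each $S=S_{2^j}$.

*Step 3: the scale is not too large.* For each of these sets, $y=|\mathbf X_S|^2/|S|$ is $\sigma_0^2$ times a convex combination of independent $\chi_1^2$ variables. Its Laplace transform is at most $(1+2\sigma_0^2t)^{-1/2}$, so $P(y\le x)\lesssim\sqrt x$. Hence, w.h.p., all these sets satisfy $y\ge(\log n)^{-3}$ and $\mathbf X_S'\Sigma_{0,S}^{-1}\mathbf X_S\lesssim|S|+\log n$.

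Write $k=|S|$. For large $k$, cover $D$ by at most $k/2$ cubes of side $O(k^{-1/d})$. At least half the sites of $S$ then share a cube with an earlier site, and so have conditional variance $O(k^{-c})$. Thus $\log\det\Sigma_{0,S}\le k(C-c\log k)$, and this is trivial for bounded $k$.

Given a candidate, take $S=S_{2^j}$ with $2^j\le a<2^{j+1}$. Then $k\asymp M(a)$, and $\Sigma_S\asymp\sigma^2\mathbf I$ by Lemma 3(ii). Bound (b) applies even if $\theta>2n^A$, since $S$ is then the whole design. Therefore

$$k\{cy\sigma^{-2}+\log\sigma^2+c\log k-C\}\le CJ\log^2n.$$

Now $\frac c2y\sigma^{-2}+\log\sigma^2\ge\log y-C\ge-3\log\log n-C$. Moreover, $k(c\log k-3\log\log n-C)\ge k-(\log n)^{C'}$ for a constant $C'$. It follows that

$$(1+\sigma^{-2})M(a)\preccurlyeq J,\qquad\log\sigma^2\preccurlyeq J.\tag{B.4}$$

In particular, $M(a)<n$, so $\theta\le n^A$ and (a) applies to every candidate.

*Step 4: the tail is nearly correct.* Let $w_0=\max(a,1)$ and $\psi=F/F_0$. By (A.1), for $u\ge w_0$,

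$$\psi(u)\asymp\psi_1(u)+\psi_2(u),\qquad\psi_1(u)=mu^{2(\nu_0-\nu)},\quad\psi_2(u)=m\Lambda^{p-2s}u^{-2\varepsilon}.$$

Form $\pi_v$ from $F_0$. For $w_0\le w\le u$ and nonzero $v\in\mathcal E_w\cap\mathcal G_u$, we claim that

$$\min_{[w,u]}\psi\lesssim\frac{v'\Sigma v}{v'\Sigma_0v}=\int\psi\pi_v\lesssim\max_{[w,u]}\psi.\tag{B.5}$$

The lower bound follows from (A.3), since $\pi_v$ has mass at least $1/2$ on $w/C\le|\lambda|\le Cu$. For the upper bound, use $\psi(\lambda)\lesssim\psi(w)(w/|\lambda|)^p$ below $w$ and $\psi(\lambda)\lesssim\psi(u)(|\lambda|/u)^{2(\nu_0-\nu_1)}$ above $u$. Lemma 3 bounds both integrals, because $2(\nu_0-\nu_1)<2\nu_0$.

Let $J'=J(\log n)^C$ bound both $M(w_0)$ and the number of exceptional eigenvalues in (a). Every subspace of dimension greater than $J'$ contains a vector for which the ratio in (B.5) lies in $[1/3,3]$.

Choose $L=n^c$ with $L^{2d}J'=o(n)$. By (A.4), we can choose $u_1$ and then $u_2$ so that $M(u_1)/J'$ and $M(u_2)/M(Lu_1)$ are bounded but exceed a large constant. Then $M(Lu_2)=o(n)$, and each of

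$$\mathcal E_{w_0}\cap\mathcal G_{u_1},\qquad\mathcal E_{Lu_1}\cap\mathcal G_{u_2},\qquad\mathcal E_{Lu_2}\cap\mathcal G_{n^A}$$

has dimension greater than $J'$.

The first space gives $\psi_2(u_1)\lesssim1$, so $\psi_2=o(1)$ beyond $Lu_1$. The other two then give $\min\psi_1\lesssim1\lesssim\max\psi_1$ on each of $[Lu_1,u_2]$ and $[Lu_2,n^A]$. Thus $\psi_1\asymp1$ at two points of $[1,n^A]$ whose ratio is at least $L$. This implies $|\nu-\nu_0|\lesssim1/\log n$, and then $m\asymp1$. Returning to $\psi_2(u_1)\lesssim1$, we obtain $\Lambda\lesssim u_1$, so $M(\Lambda)\preccurlyeq J$.

*Step 5: conclusion.* In the tapered case, $\Lambda\lesssim n^A$ gives $\theta\ge n^{-C}$. In the exact case, (B.4) gives $|\log\theta|\preccurlyeq1$. Since $m\asymp1$, (B.4) also gives $\theta^{2\nu}M(a)\preccurlyeq J$.

If $\theta\lesssim1/\gamma$, then $M(a)\lesssim\gamma^{-d}$ by (A.4). This covers compact $\Theta$. If $\Theta=(0,\infty)$ and $\theta>1/\gamma$, then $M(a)\preccurlyeq J\gamma^{2\nu_0}\le\gamma^{-d}$ by (3.1).

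Moving $\nu$ by $O(1/\log n)$ changes $\Lambda$ and $\max(1,\theta^{2\nu})$ by bounded factors, so (B.3) holds throughout $\Xi_n$. We take $\Theta_n$ to be the set defined by these bounds. Finally, the candidates form a nonempty compact set. Hence the minimum is attained, and every minimizer is a candidate. □

PROOF OF THEOREM 3. Lemma 4 gives the upper bounds. Put $\langle\lambda\rangle=(\theta_0^2+|\lambda|^2)^{1/2}$. Since $\rho_{F_0}\lesssim1$, at least half its mass lies beyond $cN$. Thus

$$-\bar h_n=\frac2n\int\log\langle\lambda\rangle\,\rho_{F_0}+O(1)\gtrsim\log n.$$

By (A.4), choose $w$ with $M(w)\gtrsim n$ and $\dim\mathcal E_w\ge n/2$. Let $u=w/L$, where $L$ is a large constant. Then $\dim\mathcal G_u\gtrsim n$ and $u\to\infty$. For $0<|y|\le\nu_0$, the monotonicity of power means and Lemma 3 give

$$\frac1y\log\int\langle\lambda\rangle^y\pi_v\ \begin{cases}\le\log u+C,&v\in\mathcal G_u,\\ \ge\log w-C,&v\in\mathcal E_w,\end{cases}$$

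with $C$ independent of $L$. Fix $L$ so that the second bound exceeds the first by at least 1.

For the untapered model with $\theta=\theta_0$, the ratio $F/F_0$ is a constant multiple of $\langle\lambda\rangle^y$, where $y=2(\nu_0-\nu)$. By the min–max principle, there are two groups of at least $cn$ eigenvalues whose logarithms are separated by $|y|$. Hence

$$\inf_t\sum_j(\log\mu_j-t)^2\gtrsim n(\nu-\nu_0)^2\qquad(|\nu-\nu_0|\le\nu_0/2).\tag{B.6}$$

Dividing by $(\nu-\nu_0)^2$ and letting $\nu\to\nu_0$ gives $\tau_n\gtrsim1$. □

PROOF OF THEOREM 4. Put

$$\beta_n=n(\gamma^{-d}/n)^{\min(2,d)/d}+n(J/n)^{\min(2\varepsilon,d)/d}.\tag{B.7}$$

Then $\beta_n\ge J$. By (2.2), $\beta_n\lesssim n^{1/2-c}$ if $b<b^*$, and $\beta_n\ge n^{1/2+c}$ if $b>b^*$.

By Lemma 5, it suffices to work uniformly on $\Xi_n\times\Theta_n$. Let $\bar F$, $\bar\Sigma$ and $\bar\Delta$ refer to the untapered model at $(\xi,\theta_0)$. Lemma 4 gives $\bar\Sigma\asymp\Sigma_0$. We first show that

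$$\int|\bar F/F-1|\rho_F\preccurlyeq\beta_n.\tag{B.8}$$

Let $w_0=\max(a,1)$. If $a\ge1$, then (A.1) and Lemma 2(ii) bound the contribution of $|\lambda|\le w_0$ by $C(1+\theta^{2\nu})M(a)\preccurlyeq J$. The case $a<1$ occurs only without a taper. Then $\bar F/F\lesssim1$, and the contribution is $O(1+|\log\theta|)$.

On $|\lambda|\ge w_0$, Lemma 1 gives

$$|\bar F/F-1|\lesssim\min\{1,(w_0/|\lambda|)^2+(\Lambda/|\lambda|)^{p-2s}\}.$$

By Lemma 2(ii), a dyadic shell of radius $r\ge w_0$ has $\rho_F$-mass $O(M(r))$. Hence, for $1\le u\le n^C$ and $\alpha>0$,

$$\int_{|\lambda|\ge w_0}\min\{1,(u/|\lambda|)^\alpha\}\rho_F\preccurlyeq n\{M(u)/n\}^{\min(\alpha,d)/d}.$$

Indeed, apply (A.4) to the $O(\log n)$ shells below radius $u\{n/M(u)\}^{1/d}$, and use $\int\rho_F=n$ beyond that radius. Now take $(u,\alpha)=(w_0,2)$ and $(\max(\Lambda,1),p-2s)$. Since $p-2s=2\varepsilon+O(1/\log n)$, (B.3) yields (B.8).

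Let $\bar\mu_j$ be the eigenvalues of $\Sigma^{-1}\bar\Sigma$. By (A.5), $\sum|\bar\mu_j-1|\preccurlyeq\beta_n$. Also $\bar\mu_j\ge n^{-C}\sigma^{-2}$ and $|\log\sigma^2|\preccurlyeq1$, so $\sum|\log\bar\mu_j|\preccurlyeq\beta_n$. Consider

$$R=\Delta-\bar\Delta=\mathbf X'(\Sigma^{-1}-\bar\Sigma^{-1})\mathbf X-\sum_j\log\bar\mu_j.$$

Because $\bar\Sigma\asymp\Sigma_0$, the quadratic form equals $\mathbf Z'\mathbf B\mathbf Z$ with $\mathbf B$ of trace norm $\preccurlyeq\beta_n$. Apply (B.2) on a polynomially fine grid in $\Xi_n\times\Theta_n$, and then Lemma 4. W.h.p., we obtain $|R|\preccurlyeq\beta_n$ and $\mathbf X'\Sigma^{-1}\mathbf X\lesssim n$ throughout. This proves (3.2).

By Lemma 4, the $k$th derivatives of $R$ in $\xi$ are $\preccurlyeq n$ for each fixed $k$. On an interval of length $y$, every smooth function satisfies

$$\sup|\varphi'|\le C_k\{y^{-1}\sup|\varphi|+y^{k-1}\sup|\varphi^{(k)}|\}.$$

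Apply this in each coordinate with $y=n^{-1/(k-1)}$. It gives $|\nabla_\xi R|\preccurlyeq\beta_nn^{1/(k-1)}$, and (3.3) follows on taking $k$ large. □

PROOF OF THEOREM 5. The argument is the same for both estimators. When $\nu$ is known, its coordinate is omitted.

Let $\mu_j$ be the eigenvalues of $\bar\Sigma^{-1}\Sigma_0$. On $\Xi_n$ we have $\mu_j\asymp1$, so $E\bar\Delta\asymp\sum\log^2\mu_j$. By (B.2) and Lemma 4, w.h.p. $|\bar\Delta-E\bar\Delta|\preccurlyeq\sqrt n$ uniformly on $\Xi_n$. Lemma 5 and (3.2) give $\bar\Delta(\hat\xi)\le\sqrt n$. Hence $\sum\log^2\mu_j\preccurlyeq\sqrt n$ at $\hat\xi$.

By (B.6), $|\hat\nu-\nu_0|\preccurlyeq n^{-1/4}$. Lemma 4 gives $\log\mu_j=-\log m+O(|\nu-\nu_0|\log n)$, so $|\hat\xi-\xi_0|\preccurlyeq n^{-1/4}$.

The gradient of $\Delta$ in $\xi$ vanishes at the maximizer, and (3.3) gives $\nabla\bar\Delta(\hat\xi)=O(n^{1/2-\delta})$. At $\xi_0$, the gradient of $\bar\Delta$ is $-2\mathbf U_n$ and its Hessian is $2\mathcal I_n+O_P(\sqrt n\log^2n)$. Its third derivatives are $\preccurlyeq n$ on $\Xi_n$. Taylor's theorem yields

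$$\{\mathcal I_n+O_P(n^{4/5})\}(\hat\xi-\xi_0)=\mathbf U_n+O_P(n^{1/2-\delta}).$$

By Theorem 3, $\|\mathcal I_n^{-1}\|\preccurlyeq1/n$ and $\|\mathcal I_n\|\preccurlyeq n$. The expansion in (3.4) follows, with a smaller $\delta$, and its remainder is negligible after multiplication by $\mathcal I_n^{1/2}$.

For a unit vector $x$, the variable $x'\mathcal I_n^{-1/2}\mathbf U_n$ has variance 1. It has the form $\sum_jq_j(Z_j^2-1)$ with $\max|q_j|\preccurlyeq n^{-1/2}$. Lyapunov's theorem completes the proof. □

PROOF OF THEOREM 6. The design satisfies (A3), and Lemma 5 applies.

If $\Theta$ is compact, then $B_n\ge n^{1/2+c}$. The form $\mathbf X'\Sigma^{-1}\mathbf X$ equals $n$ at $(\hat\xi,\hat\theta)$, and by (A.9) it is w.h.p. at most $n-cB_n$ at $(\xi_0,\hat\theta)$. Lemma 4 gives $B_n\preccurlyeq n|\hat\xi-\xi_0|$, as required.

Now let $\Theta=(0,\infty)$. Low and high frequencies then contribute to (A.7) with opposite signs and possibly with the same order. We therefore use the score in a direction that holds $\sigma^2$ fixed when $\nu=\nu_0$. Let a dot denote $\partial/\partial\log m+(2\nu_0)^{-1}\partial/\partial\log\theta$, and put

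$$\Psi=-\dot\Delta=\mathbf X'\mathbf W\mathbf X-\operatorname{tr}(\Sigma^{-1}\dot\Sigma),\qquad\mathbf W=\Sigma^{-1}\dot\Sigma\Sigma^{-1}.$$

Since $\Psi(\hat\xi,\hat\theta)=0$, Lemma 4 gives $|\Psi(\xi_0,\hat\theta)|\preccurlyeq n|\hat\xi-\xi_0|$. As $\beta_n\ge n^{1/2+c}$, it suffices to prove that, w.h.p.,

$$\beta_n\preccurlyeq-\Psi(\xi_0,\theta)\qquad\text{for all }\theta\in\Theta_n.\tag{B.9}$$

Set $\xi=\xi_0$. By (B.3) and (A3), $\theta\preccurlyeq\theta_*$ and $\Lambda\preccurlyeq\gamma^{-z}$. These two bounds show that $\theta$ is within logarithmic factors of $\theta_*$. Consequently $\theta\ge1$, $\theta\gamma\le n^{-c}$ and $a=1/\gamma$. Both $\Lambda^d$ and $\theta^{2\nu}\gamma^{-d}$ are within logarithmic factors of $J$.

Because $\theta\gamma\to0$, (A.8) still holds. Let $\Omega=\{|\lambda|<C/\gamma\}$ be the ball excluded there, and put $q=1-1_{\Omega^c}F_0/F$, so that $q\asymp\omega_1$. With $h=\dot F/F$,

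$$E\Psi=\int_\Omega\mathbf e_\lambda^*\mathbf W\mathbf e_\lambda F_0(\lambda)\,d\lambda-\operatorname{tr}\{\mathbf H(h)\mathbf H(q)\}.\tag{B.10}$$

*The trace is large.* We have $\dot F=f_1*g_\gamma$, where

$$f_1(\lambda)=f(\lambda)\Big\{1-\frac{s\theta^2}{\nu(\theta^2+|\lambda|^2)}\Big\},\qquad\int f_1=0.$$

Since $K_{\rm tap}$ has compact support, $g$ equals its convolution with a Schwartz function. Then (A2) implies $|\nabla g|\lesssim g$. Let $u=(\theta/\gamma)^{1/2}$, so that $\theta/u=\gamma u\le n^{-c}$. For $|x|\le u$ we have $g_\gamma(\lambda-x)=g_\gamma(\lambda)\{1+O(n^{-c})\}$. With $F_1=(f1_{|\cdot|>u})*g_\gamma$, it follows that, uniformly in $\lambda$,

$$F=\{1+o(1)\}\theta^{-2\nu}g_\gamma+F_1,\qquad\dot F=O(n^{-c})\theta^{-2\nu}g_\gamma+\{1+o(1)\}F_1.$$

Also $\theta^{-2\nu}g_\gamma/F\lesssim(\Lambda/|\lambda|)^{2\varepsilon}$ for $|\lambda|\ge a$. Thus $|h|\le2$ and $h\ge\frac12h_1-n^{-c}$, where $h_1$ is the indicator of $|\lambda|\ge C\Lambda$.

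Let $q_1=q1_{|\lambda|\ge L\Lambda}$ for a large constant $L$. A product of two nonnegative definite matrices has nonnegative trace, so

$$\operatorname{tr}\{\mathbf H(h_1)\mathbf H(q)\}\ge\operatorname{tr}\{\mathbf H(h_1)\mathbf H(q_1)\}\ge\int q_1\rho_F-(\sup q_1)\int(1-h_1)\rho_F.$$

The subtracted term is $O(\Lambda^d\omega(L\Lambda))$ by Lemma 2(i). By Lemma 3(iii),

$$\int q_1\rho_F\gtrsim\int_{CL\Lambda\le|\lambda|\le N}\omega\gtrsim(L\Lambda)^d\omega(L\Lambda),$$

with constants independent of $L$. For large $L$, the subtracted term is therefore at most half of $\int q_1\rho_F$. Direct integration shows that the middle integral is at least $\beta_n$ up to logarithmic factors. Finally, $\operatorname{tr}\mathbf H(q)\lesssim\int_{|\lambda|\le N}\omega_1\preccurlyeq\beta_n$. Hence

$$\beta_n\preccurlyeq\operatorname{tr}\{\mathbf H(h)\mathbf H(q)\}.\tag{B.11}$$

*The low frequencies are negligible.* Let $\tilde K$ be the tapered covariance function, and put $\zeta=\int\tilde K=(2\pi)^dF(0)$. Then $\zeta\asymp\sigma^2\gamma^d$, so $1/\zeta\preccurlyeq J$. We claim that

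$$|\mathbf e_\lambda^*\mathbf W\mathbf e_x|\lesssim\begin{cases}1/\zeta,&\lambda,x\in\Omega,\\ n^{-c}/\zeta,&|\lambda|,|x|\le\gamma^{-1/4}.\end{cases}\tag{B.12}$$

The first bound follows from $|h|\le2$, Lemma 2(i) and (A.1).

For the second, note that $\tilde K$ is bounded by $\sigma^2$ and supported in a ball of radius $O(\gamma)$. Thus $|\nabla F|\lesssim\gamma F(0)$. Together with (A.3), this gives $F(0)/F(x)\le1+C\{\gamma|x|+(\gamma|x|)^p\}$. In (A.6), take $0\le\chi\le1$ equal to 1 on $D$, supported within $\gamma^{1/4}$ of $D$, and smooth on that scale. We obtain

$$\mathbf e_\lambda^*\Sigma^{-1}\mathbf e_\lambda\le\{1+O(\gamma^{1/4})\}/\zeta\qquad(|\lambda|\le\gamma^{-1/4}).$$

Let $D_j\subset D$ be the Voronoi cells of the sites, whose diameters are $O(1/N)$. Put $v_\lambda=\zeta^{-1}(|D_j|e^{i\lambda't_j})_{j\le n}$, so that $v_\lambda^*\mathbf e_\lambda=1/\zeta$. With $\alpha=\min(\nu,1)$, we have $\int|x|^\alpha F\lesssim\sigma^2\gamma^{-\alpha}$, so $\tilde K$ has modulus of continuity $O(\sigma^2(r/\gamma)^\alpha)$. Comparing the double sum with $\int_D\int_D\tilde K(t-t')\,dt\,dt'$ gives

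$$v_\lambda^*\Sigma v_\lambda=\{1+O(\gamma+\gamma|\lambda|+(N\gamma)^{-\alpha})\}/\zeta.$$

It follows that $r_\lambda=\Sigma^{-1}\mathbf e_\lambda-v_\lambda$ satisfies

$$r_\lambda^*\Sigma r_\lambda=\mathbf e_\lambda^*\Sigma^{-1}\mathbf e_\lambda-2/\zeta+v_\lambda^*\Sigma v_\lambda\lesssim n^{-c}/\zeta.$$

The kernel of $\dot\Sigma$ is $K_{\rm tap}(t/\gamma)\int(e^{iy't}-1)f_1(y)\,dy$. It is $O(\sigma^2(\theta\gamma)^\alpha)$ and vanishes for $|t|>C\gamma$. Hence $|v_\lambda^*\dot\Sigma v_x|\lesssim n^{-c}/\zeta$. Expanding $\mathbf e_\lambda^*\mathbf W\mathbf e_x=(v_\lambda+r_\lambda)^*\dot\Sigma(v_x+r_x)$ and using $-2\Sigma\le\dot\Sigma\le2\Sigma$ proves (B.12).

The $F_0$-mass of $|\lambda|>\gamma^{-1/4}$ is $O(n^{-c})$. By (B.12), the integral in (B.10) is therefore $O(n^{-c}J)$. Since $J\le\beta_n$, (B.11) gives $\beta_n\preccurlyeq-E\Psi$.

*The fluctuations are negligible.* Write $\Sigma_0=\Sigma_1+\Sigma_2$, where $\Sigma_1=\mathbf V(F_01_\Omega)$. By (A.8), $0\le\Sigma_2\le\Sigma$. Hence

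$$\operatorname{tr}(\mathbf W\Sigma_2\mathbf W\Sigma_2)\lesssim n,\qquad\operatorname{tr}(\mathbf W\Sigma_2\mathbf W\Sigma_1)\lesssim\operatorname{tr}(\Sigma^{-1}\Sigma_1)\lesssim1/\zeta\lesssim n.$$

By (B.12),

$$\operatorname{tr}(\mathbf W\Sigma_1\mathbf W\Sigma_1)=\int_\Omega\int_\Omega|\mathbf e_\lambda^*\mathbf W\mathbf e_x|^2F_0(\lambda)F_0(x)\,d\lambda\,dx\lesssim n^{-c}J^2.$$

Thus $\operatorname{Var}\Psi\lesssim n+n^{-c}J^2\lesssim n^{-c}\beta_n^2$. Applying (B.2) on a polynomially fine grid in $\Theta_n$, and then Lemma 4, proves (B.9). □

## REFERENCES

ANDERES, E. (2010). On the consistent separation of scale and variance for Gaussian random fields. *Ann. Statist.* **38** 870–893.

CASTRUCCIO, S. (2026). A general framework for identifiability and estimation of microergodic parameters: The Matérn model and beyond. arXiv:2612.10006.

DU, J., ZHANG, H. and MANDREKAR, V. S. (2009). Fixed-domain asymptotic properties of tapered maximum likelihood estimators. *Ann. Statist.* **37** 3330–3361.

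FURRER, R., GENTON, M. G. and NYCHKA, D. (2006). Covariance tapering for interpolation of large spatial datasets. *J. Comput. Graph. Statist.* **15** 502–523.

KAUFMAN, C., SCHERVISH, M. and NYCHKA, D. (2008). Covariance tapering for likelihood-based estimation in large spatial datasets. *J. Amer. Statist. Assoc.* **103** 1545–1555.

KAUFMAN, C. G. and SHABY, B. A. (2013). The role of the range parameter for estimation and prediction in geostatistics. *Biometrika* **100** 473–484.

KORTE-STAPFF, M., KARVONEN, T. and MOULINES, E. (2025). Smoothness estimation for Whittle–Matérn processes on closed Riemannian manifolds. arXiv:2401.00510.

LI, C. (2022). Bayesian fixed-domain asymptotics for covariance parameters in a Gaussian process model. *Ann. Statist.* **50** 3334–3363.

LOH, W.-L., SUN, S. and WEN, J. (2021). On fixed-domain asymptotics, parameter estimation and isotropic Gaussian random fields with Matérn covariance functions. *Ann. Statist.* **49** 3127–3152.

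PETIT, S. J. (2025). An asymptotic study of the joint maximum likelihood estimation of the regularity and the amplitude parameters of a periodized Matérn model. arXiv:2209.07791.

PILLAI, N. S. (2026). Microergodicity implies orthogonality of Matérn fields on bounded domains in $\mathbb R^4$. arXiv:2603.23959.

SCHÄFER, F., SULLIVAN, T. J. and OWHADI, H. (2021). Compression, inversion, and approximate PCA of dense kernel matrices at near-linear computational complexity. *Multiscale Model. Simul.* **19** 688–730.

SIMAS, A. B. and WALLIN, J. (2026). Local asymptotic normality for spectral-tail likelihoods under fixed-domain sampling. arXiv:2610.09105.

STEIN, M. L. (1999a). Predicting random fields with increasing dense observations. *Ann. Appl. Probab.* **9** 242–273.

STEIN, M. L. (1999b). *Interpolation of Spatial Data: Some Theory for Kriging*. Springer, New York.

WANG, D. and LOH, W.-L. (2011). On fixed-domain asymptotics and covariance tapering in Gaussian random field models. *Electron. J. Stat.* **5** 238–269.

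WENDLAND, H. (2005). *Scattered Data Approximation*. Cambridge Univ. Press, Cambridge.

WONG, W. H. and SHEN, X. (1995). Probability inequalities for likelihood ratios and convergence rates of sieve MLEs. *Ann. Statist.* **23** 339–362.

YING, Z. (1991). Asymptotic properties of a maximum likelihood estimator with data from a Gaussian process. *J. Multivariate Anal.* **36** 280–296.

ZHANG, H. (2004). Inconsistent estimation and asymptotically equal interpolations in model-based geostatistics. *J. Amer. Statist. Assoc.* **99** 250–261.
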